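\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{A pigeonhole proof of the multiplicative\\ transference theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\vol}{vol}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
  We give a short self-contained proof of German's transference theorem for
  multiplicative Diophantine approximation, with its original constant and its
  additional bound in the sup-norm. The tools are the pigeonhole principle and
  an elementary property of even functions of one variable. There is no
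  induction and no passage to a smaller dimension.
\end{abstract}

\section{Background and objective}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, and let $d=m+n$.
Two approximation problems are attached to $\Theta$. They ask how small one can
make the vectors
\[ \Theta\vec x-\vec y\qquad\text{and}\qquad\tr\Theta\vec q-\vec p \]
with $\vec x,\vec p\in\Z^m$, $\vec y,\vec q\in\Z^n$, $\vec x\neq\vec 0$,
$\vec q\neq\vec 0$. A transference theorem turns a good solution of the first
problem into a good solution of the second. When size is measured by the
sup-norm $|\cdot|_\infty$, such theorems go back to Khintchine
\cite{khintchine}, Mahler \cite{mahler} and Dyson \cite{dyson}. In questions
related to Littlewood's conjecture the size of $\vec z\in\R^k$ is measured
instead by
\[ \Pi(\vec z)=\prod_{i=1}^k|z_i|^{1/k}\qquad\text{or}\qquad
   \Pi'(\vec z)=\prod_{i=1}^k\max(1,|z_i|)^{1/k}. \]
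After partial results by Cassels and Swinnerton-Dyer \cite{cassels_swinnerton}
and by Schmidt and Wang \cite{schmidt_wang}, a general transference theorem for
this setting was found by German \cite{german_mult}. He deduced from it Dyson's
inequality for multiplicative exponents, and the fact that transposition
preserves the property of being multiplicatively badly approximable.

The proof in \cite{german_mult} has to overcome two difficulties. The first is
to obtain Mahler's theorem for parallelepipeds with a good constant. This is done
by means of the section-dual bodies of \cite{german_exp}. The second is that the
resulting bounds for some of the $|q_i|$ may be less than $1$, in which case
their product does not control $\Pi'(\vec q)$. This is handled by induction on
$n$, with the Brunn--Minkowski inequality used to compare the constants in
consecutive dimensions. In 2023 German \cite{german_analogue} replaced the
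induction by a single application of Mahler's theorem to a lattice of smaller
rank, at the price of a larger constant. That is the simplest earlier argument
known to us, and the closest to ours.

Our objective is to remove both difficulties by elementary means. For the first
we apply the pigeonhole principle to a thin slab. For the second we observe that
the strict inequality $|q_i|<1$ makes the $i$-th row of $\Theta$ irrelevant, so
that this row may be filled with zeros. Section \ref{sec:earlier} gives a more
detailed comparison.

\section{Statement of the theorem}

The constant in the theorem is a normalized volume of a central section of the
cube,
\begin{equation} \label{eq:Delta}
  \Delta_d=\frac1{\sqrt d}\,\vol_{d-1}\big\{\bxi\in\cC \,\big|\,
  \xi_1+\ldots+\xi_d=0\big\},\qquad \cC=\big(-\tfrac12,\tfrac12\big)^d.
\end{equation}
This is the constant of \cite{german_mult}, written for a cube with edge $1$
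rather than $2$. Forgetting the last coordinate maps the section into a unit
cube and divides its volume by $\sqrt d$, so $\Delta_d\leq1$.

\begin{theorem}[German {\cite[Theorem 2]{german_mult}}] \label{t:main}
  Let $0<U<1\leq X$, and put
  \begin{equation} \label{eq:YV}
    Y=\big(\Delta_d^{-1}X^mU^{1-m}\big)^{\frac1{d-1}},\qquad
    V=\big(\Delta_d^{-1}X^{1-n}U^n\big)^{\frac1{d-1}}.
  \end{equation}
  Suppose that $\vec x\in\Z^m\backslash\{\vec 0\}$ and $\vec y\in\Z^n$ satisfy
  \[ \Pi'(\vec x)\leq X,\qquad\Pi(\Theta\vec x-\vec y)\leq U. \]
  Then some $\vec p\in\Z^m$ and $\vec q\in\Z^n\backslash\{\vec 0\}$ satisfy
  \[ \Pi'(\vec q)\leq Y,\qquad\Pi(\tr\Theta\vec q-\vec p)\leq V,\qquad
     |\tr\Theta\vec q-\vec p|_\infty\leq\Delta_dV^mY^n. \]
\end{theorem}

Sections \ref{sec:pigeonhole}--\ref{sec:proof} contain the whole proof and use no
outside results. We write $\langle\,\cdot\,,\cdot\,\rangle$ for the standard inner
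product and $\|t\|$ for the distance from $t$ to $\Z$.

\section{Pigeonholes in a slab} \label{sec:pigeonhole}

\begin{lemma} \label{l:pigeonhole}
  Let $\vec z\in\Z^d\backslash\{\vec 0\}$, $\delta>0$, and let $S$ be a
  measurable subset of the slab $|\langle\vec z,\vec s\rangle|\leq\delta/2$ in
  $\R^d$. If $\vol_dS>\min(1,\delta)$, then two points of $S$ differ by a
  non-zero integer vector.
\end{lemma}

\begin{proof}
  Cut $S$ along the integer grid and move the pieces into $[0,1)^d$ by integer
  translations. They all land in the set
  \[ T=\big\{\vec s\in[0,1)^d \,\big|\
       \|\langle\vec z,\vec s\rangle\|\leq\delta/2\big\}. \]
  Take $k$ with $z_k\neq0$. As $s_k$ runs through $[0,1)$, the other coordinates
  being fixed, $\langle\vec z,\vec s\rangle$ goes $|z_k|$ times around $\R/\Z$ at
  constant speed. Hence $\vol_dT=\min(1,\delta)$, and two of the pieces overlap.
\end{proof}

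With $\delta$ large this is Blichfeldt's principle \cite{blichfeldt}: the
conclusion holds for every bounded set of volume greater than $1$.

\section{Volume of a slab of the cube} \label{sec:slab}

For $\vec a\in\R^d$ and $\delta>0$ put
\[ \sigma(\vec a,\delta)=\vol_d\big\{\bxi\in\cC \,\big|\
   |\langle\vec a,\bxi\rangle|\leq\delta/2\big\}. \]

\begin{lemma} \label{l:slab}
  If $W>0$ and $|\vec a|_\infty\leq W$, then
  $\displaystyle\liminf_{\delta\to0}\sigma(\vec a,\delta)/\delta\geq\Delta_d/W$.
\end{lemma}

\begin{proof}
  For $\vec a=(W,\ldots,W)$ the slab has width $\delta/(W\sqrt d)$ and its middle
  section has volume $\sqrt d\,\Delta_d$, so
  $\sigma(\vec a,\delta)/\delta\to\Delta_d/W$. It remains to show that $\sigma$
  is a non-increasing function of each $|a_k|$.

  Call $f:\R\to[0,1]$ \emph{bell-shaped} if it is even and does not increase on
  $[0,\infty)$. If $f$ is bell-shaped, then so is
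  $g(t)=\int_{-1/2}^{1/2}f(t+a\xi)\,d\xi$ for every real $a$. Indeed, we may
  assume that $a>0$. The function $g$ is even, and for $0\leq s<t$
  \[ g(t)-g(s)=\frac1a\int_s^t\big(f(r+a/2)-f(r-a/2)\big)\,dr\leq0, \]
  since $|r-a/2|\leq r+a/2$. Now let $f$ be the indicator of
  $[-\delta/2,\delta/2]$, and integrate $f(\langle\vec a,\bxi\rangle)$ over $\cC$
  one variable at a time, leaving $\xi_k$ to the end. This gives
  \[ \sigma(\vec a,\delta)=\int_{-1/2}^{1/2}h(a_k\xi_k)\,d\xi_k, \]
  where $h$ is bell-shaped and does not depend on $a_k$. The integrand is a
  non-increasing function of $|a_k|$.
\end{proof}

\section{Transference for a parallelepiped} \label{sec:box}

A linear change of variables turns the two lemmas into Mahler's theorem with
German's constant.

\begin{lemma} \label{l:box}
  Let $\vec x\in\Z^m\backslash\{\vec 0\}$, $\vec y\in\Z^n$,
  $\vec u=\Theta\vec x-\vec y$. Let $V_1,\ldots,V_m,Y_1,\ldots,Y_n$ be positive
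  numbers with product $D$, and suppose that
  \[ V_j|x_j|\leq W,\qquad Y_i|u_i|\leq W\qquad\text{for all }j,i, \]
  where $W<\Delta_dD$. Then there is a non-zero point
  $(\vec p,\vec q)\in\Z^m\oplus\Z^n$ with
  \begin{equation} \label{eq:box}
    |(\tr\Theta\vec q-\vec p)_j|<V_j,\qquad|q_i|<Y_i\qquad\text{for all }j,i.
  \end{equation}
\end{lemma}

\begin{proof}
  Give a point $\vec s=(\vec p,\vec q)\in\R^m\oplus\R^n$ the new coordinates
  \[ \xi_j=(\vec p-\tr\Theta\vec q)_j/V_j,\qquad\xi_{m+i}=q_i/Y_i. \]
  The map $\bxi\mapsto\vec s$ has determinant $D$. For $\vec z=(\vec x,-\vec y)$
  we have
  \begin{equation} \label{eq:bilinear}
    \langle\vec z,\vec s\rangle=
    \langle\vec x,\vec p-\tr\Theta\vec q\rangle+\langle\vec u,\vec q\rangle=
    \langle\vec a,\bxi\rangle,
  \end{equation}
  where $\vec a=(V_1x_1,\ldots,V_mx_m,Y_1u_1,\ldots,Y_nu_n)$. Thus the set of
  points $\vec s$ with $\bxi\in\cC$ and
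  $|\langle\vec z,\vec s\rangle|\leq\delta/2$ has volume
  $D\sigma(\vec a,\delta)$. By Lemma \ref{l:slab} this exceeds $\delta$ when
  $\delta$ is small. By Lemma \ref{l:pigeonhole} two points of the set differ by
  a non-zero integer vector. The new coordinates of that vector lie in $(-1,1)$,
  which is \eqref{eq:box}.
\end{proof}

\section{Proof of Theorem \ref{t:main}} \label{sec:proof}

Put $W=(\Delta_d^{-1}X^mU^n)^{1/(d-1)}$. By \eqref{eq:YV} we have $XV=UY=W$,
whence $\Delta_dV^mY^n=W$. Also $Y\geq1$, because $\Delta_d\leq1$ and
$U<1\leq X$. Multiply $V$, $Y$, $W$ by a factor $\tau\in(1,2]$ and keep the
notation. Then
\begin{equation} \label{eq:strict}
  XV=UY=W<\Delta_dV^mY^n,\qquad Y>1.
\end{equation}
It is enough to find an integer point $(\vec p,\vec q)$ with $\vec q\neq\vec 0$
and
\begin{equation} \label{eq:goal}
  \Pi'(\vec q)\leq Y,\qquad\Pi(\tr\Theta\vec q-\vec p)\leq V,\qquad
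  |\tr\Theta\vec q-\vec p|_\infty\leq W.
\end{equation}
Indeed, the first and third inequalities confine this point to a finite set
independent of $\tau$, so one point serves for values of $\tau$ arbitrarily close
to $1$.

If $W>1$, no transference is needed. By \eqref{eq:strict} the parallelepiped
$|\vec q|_\infty<Y/2$, $|\tr\Theta\vec q-\vec p|_\infty<\min(1,V)/2$ has volume
$Y^n\min(1,V)^m>1$. So Lemma \ref{l:pigeonhole} with $\delta$ large gives a
non-zero integer point with $|\vec q|_\infty<Y$ and
$|\tr\Theta\vec q-\vec p|_\infty<\min(1,V)$. It satisfies \eqref{eq:goal}.

Now let $W\leq1$. The numbers $V_j=V\,\Pi'(\vec x)/\max(1,|x_j|)$ satisfy
\begin{equation} \label{eq:Vj}
  V_1\cdots V_m=V^m,\qquad V_j\leq W,\qquad V_j|x_j|\leq W.
\end{equation}
Let $\vec u=\Theta\vec x-\vec y$. Since $\Pi(\vec u)\leq U$, there are positive
$U_i\geq|u_i|$ with $U_1\cdots U_n=U^n$. The product of the numbers
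$Y_i=\max(1,w/U_i)$ depends continuously on $w$. It equals $1$ at $w=0$ and is at
least $(W/U)^n=Y^n$ at $w=W$. Hence for a suitable $w\in[0,W]$
\begin{equation} \label{eq:Yi}
  Y_1\cdots Y_n=Y^n,\qquad Y_i\geq1,\qquad
  Y_i|u_i|\leq W\ \text{ unless }\ Y_i=1.
\end{equation}

Consider the system \eqref{eq:box} with these $V_j$ and $Y_i$. If $Y_i=1$, each of
its integer solutions has $q_i=0$, so \emph{the set of integer solutions does not
depend on the $i$-th row of $\Theta$}. For every such $i$ replace that row and the
number $y_i$ by zeros. This turns $u_i$ into $0$ and changes neither $\vec x$ nor
the other coordinates of $\vec u$. By \eqref{eq:strict}, \eqref{eq:Vj} and
\eqref{eq:Yi}, Lemma \ref{l:box} applies to the new matrix. Therefore
\eqref{eq:box} has a non-zero integer solution for the new matrix, and hence for
the original one. By the first two relations in \eqref{eq:Vj} and in
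\eqref{eq:Yi}, this solution satisfies \eqref{eq:goal}.

In both cases the point found has $|\tr\Theta\vec q-\vec p|_\infty<1$, so
$\vec q=\vec 0$ would force $\vec p=\vec 0$. Thus $\vec q\neq\vec 0$. \qed

\section{Concerning earlier proofs} \label{sec:earlier}

Several of the ideas above are borrowed. The integer-valued form
\eqref{eq:bilinear} is Mahler's \cite{mahler}. Measuring the section of the cube
on which it vanishes is German's idea \cite{german_exp}, and the statement of
Lemma \ref{l:box} is implicit in \cite{german_exp,german_mult}. Lemma
\ref{l:pigeonhole} is Blichfeldt's argument, carried out in a part of the torus.
The monotonicity in Lemma \ref{l:slab} is a special case of Birnbaum's comparison
of peakedness \cite{birnbaum}, and the stability of bell-shaped functions under
convolution is due to Wintner \cite{wintner}. Both of German's proofs make the
troublesome coordinates of $\vec q$ vanish. Our choice of the $Y_i$ is a variant
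of the rescaling in \cite{german_analogue}, where the short edges are raised to
$1$ and the others are shrunk by a common factor.

The simplification is in two places. First, the earlier proofs delete rows of the
matrix and so change the dimension. In \cite{german_mult} this requires
recomputing all the parameters at each step of an induction and proving that
$\Delta_d\leq\Delta_{d-1}$. In \cite{german_analogue} it requires a second pair of
dual lattices, one a sublattice and the other a projection, and a comparison of
pseudocompound parallelepipeds in two dimensions. There the factor
$\Delta_d^{-1/(d-1)}$ grows to $(m+1)^{1/(2m)}$, in our notation. Filling the rows
with zeros keeps the dimension, and with it the constant. It shows that the
multiplicative theorem follows directly from Mahler's theorem for another matrix
of the same size.

Second, Lemma \ref{l:box} no longer needs section-dual bodies. The argument of
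\cite{german_exp,german_mult} uses the determinant of the integer lattice in a
rational hyperplane, Minkowski's theorem in that hyperplane, the behaviour of
section-dual bodies under linear maps, and their convexity, which is a case of
Busemann's theorem. The form of Mahler's theorem quoted in
\cite{german_analogue} is proved in \cite{german_evdokimov} by means of
section-dual bodies and Vaaler's theorem on sections of the cube. Lemmas
\ref{l:pigeonhole} and \ref{l:slab} take the place of all these tools.

\end{document}
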